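# The Complexity of Distribution-Based Bisimulation in Labelled Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fijalkow, Kiefer and Shirmohammadi proved that distribution-based bisimilarity of two labelled Markov decision processes (MDPs) is in coNP, and in P if one of them is a Markov chain. They asked whether the general problem is coNP-complete or in P. We show that it is complete, under polynomial-time Turing reductions, for the class $\beta_2\mathsf P$ of problems with witnesses of $O(\log^2N)$ bits. So it is not in P unless $\mathsf{FPT}=\mathsf{W[P]}$, and it is not coNP-hard unless NP has quasi-polynomial algorithms. For inputs of size $N$ with at most $m$ moves per state we give an algorithm with running time $N^{O(\log(2+m/\log N))}$, which is polynomial for $m=O(\log N)$. We further show that polynomial time suffices if one of the two MDPs has polynomially many pure local strategies.

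## 1. Introduction

A labelled Markov decision process (MDP) generates a sequence of labels. In every step a controller picks a *move*, which is a probability distribution over the next label and the next state. A labelled Markov chain (MC) has only one move in each state. We study a notion of bisimulation that relates *distributions* over states: whatever the controller of one MDP does to the current distribution, the other controller must be able to imitate.

Consider two MDPs over the labels $a,b,c$, both of which enter the same sink after one step. The first starts with probability $\frac13$ in a state where the controller picks any label. With probability $\frac23$ it starts in a state where the controller picks two labels and a fair coin decides between them. The second starts uniformly in one of three states, which offer a choice from $\{a,b\}$, $\{b,c\}$ and $\{a,c\}$, respectively. In both MDPs the achievable distributions of the first label form the hexagon whose vertices are the permutations of $(\frac23,\frac13,0)$, so the MDPs are bisimilar. The hexagon arises once as a Minkowski sum of two triangles and once as a sum of three segments. We will see that recognising such coincidences is the whole difficulty of the problem.

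For MCs, bisimilarity of distributions is trace equivalence, which linear algebra decides in polynomial time [Sch61, Tze92]. Hermanns, Krčál and Křetínský [HKK14] studied distribution-based bisimulation for nondeterministic systems and gave an exponential-time algorithm. Fijalkow, Kiefer and Shirmohammadi [FKS20], whose definition we use, lowered the bound to coNP. They also proved that an MDP is bisimilar to an MC exactly when every strategy produces the trace probabilities of the MC, and that this *trace-refinement* problem is in NC, hence in P. They left open whether bisimilarity of two MDPs is coNP-complete or in P. We know of no later progress on this question.

We determine the complexity of the problem. Let $N$ be the input size and $m$ the largest number of moves in a state.

- Bisimilarity is complete for $\beta_2\mathsf P$ under polynomial-time Turing reductions (Theorems 3.1 and 5.3). Under standard assumptions, both alternatives in the question are therefore false (Corollary 5.4).
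- Bisimilarity is decidable in time $N^{O(\log(2+m/\log N))}$ (Theorem 5.3). This is always at most $N^{O(\log N)}$, and it is polynomial for $m=O(\log N)$.
- Bisimilarity is decidable in time polynomial in $N$ and the number $K$ of pure local strategies of one of the two MDPs (Theorem 5.6). The case $K=1$ is the polynomial-time theorem of [FKS20].

As a by-product, inequality of two Minkowski sums of polytopes given by their vertices is $\beta_2\mathsf P$-complete (Corollary 5.5). Hardness is known for related problems, including verifying sums of polytopes given by facets [Tiw08], zonotope containment [FGHS25], and stationarity tests for differences of nested maxima [Ye26]. None of our statements assumes the Exponential Time Hypothesis, a refutation of which has recently been announced (see the account in [Ye26]).

The outer loop of our algorithms, and the comparison of polytopes within it, come from [HKK14, FKS20]. The new ingredient is Theorem 4.1, which replaces the exponentially many extremal strategies of that loop by a small spanning set. Its proof combines deletion and restriction in hyperplane arrangements, as used for piecewise constant functions in [VG87], with branching on frequent literals in the spirit of Fredman and Khachiyan [FK96]. The lower bound combines the classical inclusion–exclusion identity for maxima with an encoding of circuits by linear inequalities, as in [DLR79], and the splitting of a witness into short blocks, as in [ADF95].

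## 2. Preliminaries

Logarithms are to base 2. Subdistributions are nonnegative row vectors $\mu$ whose entries have sum $\|\mu\|\le1$. We write $\mathbf 1$ for the all-ones vector. The *support function* of a polytope $P$ is $x\mapsto\max_{p\in P}p\cdot x$. It determines $P$, and it turns Minkowski sums into sums.

### 2.1. Labelled Markov Decision Processes

An MDP consists of a finite set $Q$ of states, an initial distribution, a finite set $\mathsf L$ of labels, and for each state $q$ a finite nonempty set $\mathsf{moves}(q)$ of distributions over $\mathsf L\times Q$. Probabilities are rational and written in binary. For a move $\tau$ and a label $a$ we view $\tau(a,\cdot)$ as a row vector.

A *local strategy* $\alpha$ assigns to each state $q$ a distribution $\alpha(q)$ over $\mathsf{moves}(q)$. It is *pure* if it never randomises. Row $q$ of the matrix $\Delta_\alpha(a)$ is $\sum_\tau\alpha(q)(\tau)\,\tau(a,\cdot)$. We call $\mu\Delta_\alpha(a)$ an *$a$-successor* of $\mu$.

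### 2.2. Bisimulation

A relation $\mathcal R$ between subdistributions is a *bisimulation* if $\mu\mathrel{\mathcal R}\nu$ implies the following:

- $\|\mu\|=\|\nu\|$;
- for every local strategy $\alpha$ there is a local strategy $\beta$ with $\mu\Delta_\alpha(a)\mathrel{\mathcal R}\nu\Delta_\beta(a)$ for all $a\in\mathsf L$;
- for every $\beta$ there is an $\alpha$ with the same property.

The largest bisimulation is denoted by $\sim$. Given MDPs $\mathcal D$ and $\mathcal E$ over the same labels, we work in their disjoint union, with state set $Q=Q_{\mathcal D}\cup Q_{\mathcal E}$. The *bisimilarity problem* asks whether the initial distributions satisfy $\mu_{\mathcal D}\sim\mu_{\mathcal E}$, written $\mathcal D\sim\mathcal E$.

### 2.3. Limited Nondeterminism

A language is in $\beta_2\mathsf P$ [KF80, DT90] if there are a constant $c$ and a polynomial-time predicate $V$ such that a word $w$ belongs to the language if and only if $V(w,y)$ holds for some string $y$ of $c\lceil\log|w|\rceil^2$ bits. An example is the existence of a clique of size $\lceil\log n\rceil$ in a graph with $n$ vertices.

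The parameterized class $\mathsf{W[P]}$ contains $\mathsf{W[1]}$. Its defining problem asks whether a circuit has a satisfying assignment with exactly $k$ ones, where $k$ is the parameter [ADF95].

We also use that linear programming is in P [Kha79].

## 3. Hardness Results

The goal of this section is the following theorem.

**Theorem 3.1.** *Non-bisimilarity is $\beta_2\mathsf P$-hard under polynomial-time many-one reductions, even with two labels. More precisely, let $\Gamma$ be a Boolean circuit with $kr$ inputs, where $k,r\ge1$. In time $2^k(|\Gamma|2^r)^{O(1)}$ one can construct MDPs $\mathcal D,\mathcal E$ over $\{a,b\}$, with $O(|\Gamma|+kr2^r)$ moves per state, such that $\Gamma$ is satisfiable if and only if $\mathcal D\not\sim\mathcal E$.*

The first claim follows from the second: express $V(w,\cdot)$ as a circuit, and take $k=\lceil\log|w|\rceil$ and $r=ck$. We translate $\Gamma$ first into inequalities, then into polytopes, and finally into MDPs.

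Assume that $\Gamma$ consists of binary NAND gates, and split its inputs into $k$ blocks of length $r$. We introduce the following *atoms*:

- for each block $i$, a set $V_i$ with one atom for each assignment to that block;
- for each input or gate $\gamma$, two atoms $[\gamma=0]$ and $[\gamma=1]$.

Let $\bot$ be the atom saying that the output is $0$. We also introduce *rules* of the form $u\wedge v\to w$:

- for $v\in V_i$ and each input $\gamma$ of block $i$, the rule $v\wedge v\to[\gamma=b]$, where $b$ is the value that $v$ gives to $\gamma$;
- for each gate $\gamma$ with predecessors $\gamma',\gamma''$ and all bits $b',b''$, the rule $[\gamma'=b']\wedge[\gamma''=b'']\to[\gamma=\mathrm{NAND}(b',b'')]$.

Number the atoms $1,\dots,d$ so that the conclusion of each rule comes after its premises. A *selection* of one atom from each $V_i$ is an assignment to the inputs. It satisfies $\Gamma$ exactly when $\bot$ cannot be derived from the selected atoms.

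Writing $e_1,\dots,e_d$ for the unit vectors of $\mathbb R^d$, define
$$\Pi_0=\{e_\bot\}\cup\{e_u+e_v-e_w\mid u\wedge v\to w\text{ is a rule}\},\qquad \Pi_i=\{e_v\mid v\in V_i\}\quad(1\le i\le k).$$
Let $f_i(x)=\max_{p\in\Pi_i}p\cdot x$ for $0\le i\le k$.

**Lemma 3.2.** *The circuit $\Gamma$ is satisfiable if and only if $\min_{1\le i\le k}f_i(x)>f_0(x)$ for some $x\in\mathbb R^d$.*

*Proof.* "$\Longleftarrow$": Let $\theta=\min_{i\ge1}f_i(x)>f_0(x)$. From each $V_i$ select an atom $v$ with $x_v\ge\theta$. Every rule $u\wedge v\to w$ satisfies $x_w>x_u+x_v-\theta$. By induction, $x_w\ge\theta$ for all derivable atoms $w$. Since $x_\bot<\theta$, the atom $\bot$ is not derivable.

"$\Longrightarrow$": Fix a selection from which $\bot$ is not derivable. Set $x_j=3^j$ if atom $j$ is derivable, and $x_j=-3^{2d-j}$ otherwise. Then $f_i(x)>0$ for $i\ge1$, and $x_\bot<0$. Consider a rule $u\wedge v\to j$. We have $x_u,x_v\le3^{j-1}$.

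- If $j$ is derivable, then $x_u+x_v<3^j=x_j$.
- Otherwise some premise is not derivable, so $x_u+x_v\le3^{j-1}-3^{2d-j+1}<-3^{2d-j}=x_j$.

Hence $f_0(x)<0$. ∎

For $S\subseteq\{1,\dots,k\}$ let $\Pi_S=\Pi_0\cup\bigcup_{i\in S}\Pi_i$, and let $P_S$ be the convex hull of $\Pi_S$.

**Lemma 3.3.** *The circuit $\Gamma$ is unsatisfiable if and only if $\sum_{|S|\text{ even}}P_S=\sum_{|S|\text{ odd}}P_S$.*

*Proof.* The support function of $P_S$ is $h_S=\max_{i\in S\cup\{0\}}f_i$. Fix $x$, and let $j\ge1$ minimise $f_j(x)$. For nonempty $S$ with $j\notin S$ we have $h_S(x)=h_{S\cup\{j\}}(x)$. Pairing these sets gives
$$\sum_S(-1)^{|S|}h_S(x)=f_0(x)-\max\{f_0(x),f_j(x)\}.$$
The two Minkowski sums are equal exactly when this expression vanishes for all $x$. Now apply Lemma 3.2. ∎

*Proof of Theorem 3.1.* The MDPs $\mathcal D$ and $\mathcal E$ have the same states and moves.

There are states $t_1,\dots,t_d$ with one move each. State $t_1$ emits $b$ and loops. For $j>1$, state $t_j$ emits $a$ and goes to $t_{j-1}$. If $\mu$ is supported on these states, then its successor along $a^{j-1}b$ has norm $\mu(t_j)$. So two such subdistributions are bisimilar only if they are equal.

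Each point $p\in\Pi_S$ has coordinate sum $1$ and no coordinate below $-1$. Hence $\pi(p)=(p+\mathbf 1)/(d+1)$ is a distribution over $t_1,\dots,t_d$. For each $S$ we add a state $q_S$. For each $p\in\Pi_S$, this state has a move that emits $a$ and draws the next state from $\pi(p)$. The distribution $\mu_{\mathcal D}$ is uniform on the states $q_S$ with $|S|$ even, and $\mu_{\mathcal E}$ is uniform on those with $|S|$ odd. The bounds on the time and the number of moves are immediate.

All $b$-successors of $\mu_{\mathcal D}$ and $\mu_{\mathcal E}$ are zero. Their sets of $a$-successors are
$$\pi\Big(2^{1-k}\sum_{|S|\text{ even}}P_S\Big)\qquad\text{and}\qquad\pi\Big(2^{1-k}\sum_{|S|\text{ odd}}P_S\Big).$$
If these sets are equal, then the identity relation together with the pair $(\mu_{\mathcal D},\mu_{\mathcal E})$ is a bisimulation. Conversely, if $\mu_{\mathcal D}\sim\mu_{\mathcal E}$, then every member of either set is bisimilar, and hence equal, to a member of the other. Since $\pi$ is injective, Lemma 3.3 completes the proof. ∎

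## 4. Incidence Vectors of Cones

This section contains the geometric part of our algorithms. Let $A_1,\dots,A_T$ be sets of nonzero rational linear forms on $\mathbb R^d$, each of size at most $m$. Let $A$ be their union, and let $N\ge2$ bound $T$, $d$ and the length of the input.

A point $x$ is *generic* if no form in $A$ vanishes at $x$. Its *incidence vector* $\chi(x)\in\{0,1\}^T$ has $\chi(x)_i=1$ if and only if all forms in $A_i$ are positive at $x$. Let $U$ be the linear span of the incidence vectors of generic points.

**Theorem 4.1.**

1. *There is a polynomial-time algorithm that maps the input and a string $y$ of $O(\log^2N)$ bits to a vector $u_y\in U\cap\{-1,0,1\}^T$, such that the vectors $u_y$ span $U$.*
2. *A subset of $\{-1,0,1\}^T$ that spans $U$ can be computed in time $N^{O(\log(2+m/\log N))}$.*

A set of vectors in $U$ spans $U$ if every $c\in\mathbb R^T$ that is not orthogonal to $U$ has a nonzero inner product with one of them. We therefore fix such a vector $c$. It appears only in the analysis, and the algorithms do not depend on it.

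### 4.1. Frames

Let $W\subseteq\mathbb R^d$ be a subspace. A point $x\in W$ is *$W$-generic* if every form in $A$ that vanishes at $x$ vanishes on all of $W$. Every nonempty relatively open subset of $W$ contains such a point. Define $\chi_W(x)\in\{0,1\}^T$ like $\chi(x)$, but ignoring the forms that vanish on $W$. We write $\circ$ for the entrywise product, and $|s|$ for the number of nonzero entries of a vector $s$.

A *frame* is a triple $F=(W,R,s)$ such that:

- $W$ is an intersection of kernels of forms in $A$;
- $R\subseteq W$ is nonempty and is defined within $W$ by strict inequalities $\pm\ell>0$ with $\ell\in A$;
- $s\in\{-1,0,1\}^T$, and $s\circ\chi_W(x)\in U$ for all $W$-generic $x\in R$.

The *initial frame* is $(\mathbb R^d,\mathbb R^d,\mathbf 1)$. For $W$-generic $x\in R$, put
$$\operatorname{val}_F(x)=c\cdot(s\circ\chi_W(x)).$$
We call $F$ *nonzero* if $\operatorname{val}_F$ takes a nonzero value, and *zero* otherwise. For $\mathcal H\subseteq A$, we call $F$ *$\mathcal H$-determined* if $\operatorname{val}_F(x)$ depends only on the signs of the forms in $\mathcal H$ at $x$. Every frame is $A$-determined, and the initial frame is nonzero.

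A form $\ell\in A$ *cuts* $F$ if it takes both positive and negative values on $R$. In that case let $H=W\cap\ker\ell$, and define $\sigma^+,\sigma^-\in\{0,1\}^T$ as follows:

- $\sigma_i^+=0$ if and only if some form in $A_i$ restricts on $W$ to a negative multiple of $\ell$;
- $\sigma_i^-=0$ if and only if some form in $A_i$ restricts on $W$ to a positive multiple of $\ell$.

Put $s^\pm=s\circ\sigma^\pm$ and $s^0=s^+-s^-$, and let
$$F^\pm=(W,\;R\cap\{\pm\ell>0\},\;s^\pm),\qquad F^0=(H,\;R\cap H,\;s^0).$$

If $\pm\ell(x)>0$, then $s^\pm\circ\chi_W(x)=s\circ\chi_W(x)$. So $F^+$ and $F^-$ are frames, and their value functions are restrictions of $\operatorname{val}_F$.

To understand $F^0$, fix $z\in W$ with $\ell(z)=1$. For an $H$-generic point $y\in R\cap H$, let $y^\pm=y\pm\varepsilon z$, where $\varepsilon>0$ is small. A form in $A$ that does not vanish on $H$ has the same sign at $y^\pm$ as at $y$. A form that vanishes on $H$ but not on $W$ is, on $W$, a nonzero multiple of $\ell$. Hence $y^+$ and $y^-$ are $W$-generic points of $R$, and $\chi_W(y^\pm)=\sigma^\pm\circ\chi_H(y)$. It follows that
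$$s^0\circ\chi_H(y)=s\circ\chi_W(y^+)-s\circ\chi_W(y^-).$$
So $F^0$ is a frame, and it records the jump across $H$:
$$\operatorname{val}_{F^0}(y)=\operatorname{val}_F(y^+)-\operatorname{val}_F(y^-).\tag{1}$$

**Lemma 4.2.** *Let $F=(W,R,s)$ be $\mathcal H$-determined, let $\ell\in\mathcal H$, and let $\mathcal H'=\mathcal H\setminus\{\ell\}$. If $\ell$ does not cut $F$, then $F$ is $\mathcal H'$-determined. If $\ell$ cuts $F$, then:*

1. *the frames $F^+$, $F^-$ and $F^0$ are $\mathcal H'$-determined;*
2. *if $F^0$ is zero, then $F$ is $\mathcal H'$-determined.*

*Proof.* If $\ell$ does not cut $F$, then its sign is constant on $R$, because $R$ is open in $W$. So assume that $\ell$ cuts $F$.

(1) The claim is clear for $F^+$ and $F^-$. Let $y_1,y_2\in R\cap H$ be $H$-generic points with the same signs on $\mathcal H'$. Then $y_1^+$ and $y_2^+$ have the same signs on $\mathcal H$, and so do $y_1^-$ and $y_2^-$. By (1), the values of $F^0$ at $y_1$ and $y_2$ agree.

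(2) Let $x_1,x_2\in R$ be $W$-generic points with the same signs on $\mathcal H'$. If $\ell$ also has the same sign at both points, we are done. So suppose $\ell(x_1)>0>\ell(x_2)$.

The points of $R$ that have these signs on $\mathcal H'$ form a convex set $C$, which is open in $W$ and contains $x_1$ and $x_2$. Hence $C\cap H$ is nonempty and open in $H$, and it contains an $H$-generic point $y$. We have $y^\pm\in C$. Since $F$ is $\mathcal H$-determined and $F^0$ is zero, (1) gives
$$\operatorname{val}_F(x_1)=\operatorname{val}_F(y^+)=\operatorname{val}_F(y^-)=\operatorname{val}_F(x_2).\qquad∎$$

### 4.2. A Search Tree with Few Light Steps

For each $i$, at most two of $s_i^+,s_i^-,s_i^0$ are nonzero, and all three vanish if $s_i=0$. Therefore
$$|s^+|+|s^-|+|s^0|\le2|s|.\tag{2}$$

Given a frame and a set $\mathcal H=\{\ell_1,\dots,\ell_M\}\subseteq A$, we build a tree of depth $M$ with that frame as its root. Let $F=(W,R,s)$ be a node at depth $j-1$. If $\ell_j$ does not cut $F$, then its only child is $F$ itself. Otherwise, by (2), one of the following cases applies, and we use the first that does.

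| Case | Light child | Heavy child |
|---|---|---|
| $\lvert s^+\rvert\le\frac23\lvert s\rvert$ | $F^+$ | $F^-$ |
| $\lvert s^-\rvert\le\frac23\lvert s\rvert$ | $F^-$ | $F^+$ |
| $\lvert s^0\rvert\le\frac23\lvert s\rvert$ | $F^0$ | $F$ |

A leaf $(W,R,s)$ outputs $s\circ\chi_W(x)$ for some $W$-generic $x\in R$. For $J\subseteq\{1,\dots,M\}$, let $u_J$ be the output of the branch that takes the light child, where one exists, exactly in the steps $j\in J$. Let $\kappa=\lceil\log_{3/2}N\rceil$.

**Lemma 4.3.** *Each $u_J$ lies in $U\cap\{-1,0,1\}^T$ and is computable in polynomial time. If the root is nonzero and $\mathcal H$-determined, then $c\cdot u_J\ne0$ for some $J$ with $|J|\le\kappa$.*

*Proof.* All nodes are frames, so $u_J\in U\cap\{-1,0,1\}^T$.

Each node is described by equations and strict inequalities taken from $A$. So we can test whether a form cuts it by linear programming, and compute $\sigma^\pm$ by linear algebra. At a leaf, we go through the forms $\ell\in A$ that do not vanish on $W$. We add the constraint $\ell>0$ if it is feasible, and $\ell<0$ otherwise. This yields the signs of a $W$-generic point of $R$, and hence the output.

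Suppose that a node $F$ at depth $j-1$ is nonzero and $\{\ell_j,\dots,\ell_M\}$-determined. We claim that it has a child that is nonzero and $\{\ell_{j+1},\dots,\ell_M\}$-determined.

- If $\ell_j$ does not cut $F$, this is the first statement of Lemma 4.2.
- In the first two cases of the table, one of $F^+$ and $F^-$ is nonzero, and Lemma 4.2(1) applies.
- In the third case, we take $F^0$ if it is nonzero, using Lemma 4.2(1). Otherwise we take $F$, using Lemma 4.2(2).

We thus reach a leaf whose value is a nonzero constant. In particular, $|s|\ge1$ at this leaf. Along the branch, $|s|$ starts at no more than $N$, never increases, and shrinks by a factor of at least $3/2$ in each light step. So there are at most $\kappa$ light steps. ∎

*Proof of Theorem 4.1(1).* Apply Lemma 4.3 to the initial frame with $\mathcal H=A$. A subset of at most $\kappa$ indices is described by $O(\log^2N)$ bits. ∎

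### 4.3. Cones with Few Inequalities

For the second part of the theorem we first pass to frames that are determined by at most $2m$ forms. The frames we construct all have $R=W$, and we write them as $(W,s)$. Such a frame is cut by every form in $A$ that does not vanish on $W$. Call such a form *rare* if $|s^0|\le|s|/2$, and *frequent* otherwise. This depends only on the hyperplane $W\cap\ker\ell$, because forms that are proportional on $W$ give the same $s^0$ up to sign.

*Proof of Theorem 4.1(2).* We compute sets of frames $\mathcal F_0,\mathcal F_1,\dots$, where $\mathcal F_0$ contains only the initial frame. The *candidates* for $\mathcal F_{j+1}$ are the frames $F^0$ with $s^0\ne0$ that arise from some $F\in\mathcal F_j$ and a form that is rare for $F$. For each subspace $H$, among the candidates $(H,s')$ we keep a family whose vectors $s'$ form a basis of the span of all of them. The kept frames make up $\mathcal F_{j+1}$.

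Every $(W,s)\in\mathcal F_j$ satisfies $1\le|s|\le T/2^j$. So $\mathcal F_j$ is empty for $j>\kappa$.

If $s_i^0\ne0$, then $s_i\ne0$, and $A_i$ contains a form whose kernel meets $W$ in $H$. By induction, if $(W,s)\in\mathcal F_j$ and $s_i\ne0$, then $W$ is the intersection of the kernels of $j$ distinct forms in $A_i$. At most $T$ frames are kept for each subspace. Hence
$$|\mathcal F_j|\le T^2\binom mj.$$

For $F=(W,s)\in\mathcal F_j$, let $\mathcal H(F)$ contain one form for each hyperplane of $W$ that is defined by a frequent form. For each such hyperplane, more than $|s|/2$ indices $i$ have $s_i^0\ne0$. Each index with $s_i\ne0$ is counted for at most $m$ hyperplanes. So $|\mathcal H(F)|\le2m$.

For every $F\in\bigcup_j\mathcal F_j$, the algorithm outputs all vectors $u_J$ with $|J|\le\kappa$ from the tree for $F$ and $\mathcal H(F)$.

To prove correctness, let $j$ be maximal such that $\mathcal F_j$ contains a nonzero frame $F$. We claim that $F^0$ is zero for every form that is rare for $F$. Otherwise $F^0=(H,s^0)$ is a candidate, so $s^0$ is a linear combination of vectors kept for $H$. The value function of $(H,s')$ depends linearly on $s'$. So some frame in $\mathcal F_{j+1}$ is nonzero, contradicting the choice of $j$.

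Starting from the fact that $F$ is $A$-determined, Lemma 4.2 now lets us remove, one at a time, all rare forms and all forms that vanish on $W$. Of the frequent forms, one per hyperplane determines the signs of the rest. Hence $F$ is $\mathcal H(F)$-determined. By Lemma 4.3, some output is not orthogonal to $c$.

The running time is polynomial in $N$ and in
$$\sum_{j\le\kappa}\binom{2m}j\le\binom{2m+\kappa}\kappa\le\Big(e\Big(1+\frac{2m}\kappa\Big)\Big)^{\kappa}=N^{O(\log(2+m/\log N))}.\qquad∎$$

## 5. Bisimulation

In Subsection 5.1 we recast the bisimilarity criterion of [FKS20, Section 5.2] in terms of the space $U$, with a short proof for completeness. Subsections 5.2 and 5.3 derive the algorithms.

### 5.1. A Linear Condition for Bisimilarity

Let $B$ be a rational matrix with rows indexed by $Q$. To a move $\tau$ we associate the point $p(\tau)=(\tau(a,\cdot)B)_{a\in\mathsf L}$. For a subdistribution $\mu$ define
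$$P_\mu=\{(\mu\Delta_\alpha(a)B)_{a\in\mathsf L}\mid\alpha\text{ is a local strategy}\}=\sum_{q\in Q}\mu(q)\operatorname{conv}\{p(\tau)\mid\tau\in\mathsf{moves}(q)\}.$$

Among the moves of a state that have the same point, choose one representative. For each state $q$ and each representative $\tau\in\mathsf{moves}(q)$, let
$$A_{q,\tau}=\{x\mapsto(p(\tau)-p(\tau'))\cdot x\mid\tau'\in\mathsf{moves}(q),\ p(\tau')\ne p(\tau)\}.$$
These sets form an input for Section 4, and so they define $\chi$ and $U$.

For generic $x$, each state $q$ has exactly one representative $\tau$ with $\chi(x)_{q,\tau}=1$, namely the one maximising $p(\tau)\cdot x$. Call it $\alpha_x(q)$. Then $\alpha_x$ is a pure local strategy.

For $u\in U$, let $\Delta_u(a)$ be the matrix whose row $q$ is $\sum_\tau u_{q,\tau}\,\tau(a,\cdot)$. It depends linearly on $u$, and $\Delta_{\chi(x)}(a)=\Delta_{\alpha_x}(a)$.

**Lemma 5.1.** *We have $P_\mu=P_\nu$ if and only if $\mu\Delta_u(a)B=\nu\Delta_u(a)B$ for all $u\in U$ and all $a\in\mathsf L$.*

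*Proof.* Near a generic point $x$, the support function of $P_\mu$ is linear, with gradient
$$\sum_q\mu(q)\,p(\alpha_x(q))=(\mu\Delta_{\chi(x)}(a)B)_{a\in\mathsf L}.\tag{3}$$
If the support functions of $P_\mu$ and $P_\nu$ are equal, then so are their gradients. Conversely, if the gradients agree at all generic points, then the functions agree at those points, and by continuity everywhere. The claim follows by linearity in $u$. ∎

Call $B$ *sound* if $\mathbf 1$ is one of its columns and $\mu\sim\nu$ implies $\mu B=\nu B$.

**Proposition 5.2.** *Let $B$ be sound.*

1. *If $\mu\sim\nu$, then $P_\mu=P_\nu$. Moreover, appending $\Delta_u(a)b$ to $B$ gives a sound matrix, for all $u\in U$, all $a\in\mathsf L$ and all columns $b$ of $B$.*
2. *If all these vectors $\Delta_u(a)b$ lie in the column space of $B$, then $\mu\sim\nu$ if and only if $\mu B=\nu B$.*

*Proof.* (1) Let $\mu\sim\nu$. Each local strategy for $\mu$ is matched by one for $\nu$ with bisimilar successors, and vice versa. By soundness, $P_\mu=P_\nu$. Lemma 5.1 then gives $\mu\Delta_u(a)b=\nu\Delta_u(a)b$.

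(2) Let $\mu B=\nu B$. Then $\|\mu\|=\|\nu\|$, and $(\mu-\nu)\Delta_u(a)B=0$ for all $u\in U$ and $a\in\mathsf L$. By Lemma 5.1 we have $P_\mu=P_\nu$. This equality expresses the second and third conditions of a bisimulation for the relation $\{(\mu,\nu)\mid\mu B=\nu B\}$. So this relation is contained in $\sim$. The reverse inclusion is soundness. ∎

### 5.2. A Quasi-Polynomial Algorithm

**Theorem 5.3.** *The bisimilarity problem is decidable in time $N^{O(\log(2+m/\log N))}$. It is also decidable in polynomial time with an oracle for a language in $\beta_2\mathsf P$.*

*Proof.* We start with $B=\mathbf 1$, which is sound, and proceed in rounds. In each round we form the sets $A_{q,\tau}$ for the current $B$, and take a spanning set of $U$ contained in $\{-1,0,1\}^T$.

- If there are a vector $u$ in this set, a label $a$ and a column $b$ such that $\Delta_u(a)b$ lies outside the column space of $B$, we append that vector to $B$ and start a new round.
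- Otherwise we stop, and accept if and only if $\mu_{\mathcal D}B=\mu_{\mathcal E}B$.

The answer is correct by Proposition 5.2 and linearity in $u$. The columns of $B$ remain linearly independent, so there are at most $|Q|$ rounds.

Let $D$ be the product of the denominators in the input. The entries of each matrix $\Delta_u(a)$ that we use are multiples of $1/D$, and their absolute values sum to at most $m$ in each row. Every column of $B$ is obtained by applying fewer than $|Q|$ such matrices to $\mathbf 1$. Hence $B$ has polynomial bit size throughout. Since $|A_{q,\tau}|\le m$, Theorem 4.1(2) gives the first claim.

For the second claim, we use the spanning set $\{u_y\}$ of Theorem 4.1(1). Consider the following problem: given the MDPs, the matrix $B$ and a string $y'$, does $y'$ extend to a string $y$ such that some $\Delta_{u_y}(a)b$ lies outside the column space of $B$? This problem is in $\beta_2\mathsf P$. With $O(\log^2N)$ queries to it, we either find a suitable $y$ bit by bit or learn that none exists. ∎

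Combining this with Section 3 answers the question of [FKS20].

**Corollary 5.4.** *The bisimilarity problem is $\beta_2\mathsf P$-complete under polynomial-time Turing reductions. Moreover:*

1. *it is in $\mathsf P$ if and only if $\beta_2\mathsf P=\mathsf P$, and in that case $\mathsf{FPT}=\mathsf{W[P]}$;*
2. *it is decidable in time $N^{o(\log N)}$ if and only if every problem in $\beta_2\mathsf P$ is;*
3. *it is not $\mathsf{coNP}$-hard unless $\mathsf{NP}\subseteq\mathsf{DTIME}(N^{O(\log N)})$.*

*Proof.* Everything except the statement about $\mathsf{W[P]}$ is immediate from Theorems 3.1 and 5.3.

An assignment with $k$ ones to a circuit with $n$ inputs is described by $k$ indices of $r=\lceil\log n\rceil$ bits each. A circuit of polynomial size checks that these indices describe a satisfying assignment with exactly $k$ ones. Theorem 3.1 turns this circuit into an instance of non-bisimilarity, in time $2^k$ times a polynomial. A polynomial-time algorithm for bisimilarity therefore puts the defining problem of $\mathsf{W[P]}$ in $\mathsf{FPT}$. ∎

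The dependence on $m$ in Theorem 5.3 can also be compared with exhaustive search. Let $r\le k$, and take a circuit with $kr$ inputs and size $O(kr2^r)$. Theorem 3.1 produces an instance with $\log N=\Theta(k)$ and $m=O(kr2^r)$, on which our bound is $2^{O(kr)}$. So, for $r\to\infty$, lowering the exponent by an unbounded factor would decide satisfiability of such circuits in time $2^{o(kr)}$.

**Corollary 5.5.** *Given two lists of rational polytopes, each specified as the convex hull of finitely many points, deciding whether their Minkowski sums differ is $\beta_2\mathsf P$-complete under polynomial-time many-one reductions.*

*Proof.* Hardness follows from Lemma 3.3, with $k$ and $r$ as in Theorem 3.1.

For membership, define the sets $A_{q,\tau}$ as above, with the polytopes in the role of states. As in Lemma 5.1, the difference of the gradients of the two support functions at a generic point $x$ is a linear function of $\chi(x)$. The sums differ exactly when this function is nonzero on $U$, that is, on some $u_y$. It suffices to guess $y$. ∎

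### 5.3. A Polynomial Algorithm When One MDP Has Few Strategies

Let $K=\prod_{q\in Q_{\mathcal E}}|\mathsf{moves}(q)|$ be the number of pure local strategies of $\mathcal E$. We place no restriction on $\mathcal D$.

**Theorem 5.6.** *The bisimilarity problem is decidable in time polynomial in $N$ and $K$. In particular, it is in $\mathsf P$ if $\mathcal E$ has a bounded number of states with more than one move.*

*Proof.* Delete the unreachable states of $\mathcal D$. We claim that if $\mathcal D\sim\mathcal E$ and $B$ is sound, then there are at most $K$ distinct strategies $\alpha_x$. It suffices to show that if $\alpha_x$ and $\alpha_{x'}$ agree on $Q_{\mathcal E}$, then they agree on every $q\in Q_{\mathcal D}$.

Follow a path in $\mathcal D$ from an initial state to $q$, and match each step in $\mathcal E$. This gives subdistributions $\mu\sim\nu$ with $\mu(q)>0$ and $\nu$ supported on $Q_{\mathcal E}$. By Proposition 5.2(1) we have $P_\mu=P_\nu$. By (3), the support function of $P_\nu$ has the same gradient at $x$ and $x'$. Hence so does that of $P_\mu$, and
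$$\sum_{q'}\mu(q')\,\big(p(\alpha_x(q'))-p(\alpha_{x'}(q'))\big)\cdot x=0.$$
All summands are nonnegative, so the summand for $q$ vanishes. Since $x$ is generic, $\alpha_x(q)=\alpha_{x'}(q)$. This proves the claim.

We now run the algorithm of Theorem 5.3, using all incidence vectors as the spanning set. To list them, order the states as $q_1,\dots,q_n$. For $j=1,\dots,n$, compute the tuples $(\tau_1,\dots,\tau_j)$ of representatives such that the forms in $A_{q_1,\tau_1},\dots,A_{q_j,\tau_j}$ can all be made positive at once. Each list is obtained from the previous one by linear programming.

These tuples are exactly the restrictions of the strategies $\alpha_x$ to the first $j$ states. If some list has more than $K$ entries, then $\mathcal D\not\sim\mathcal E$ by the claim, and we reject. Otherwise the round takes time polynomial in $N$ and $K$. ∎

## 6. Conclusions

Up to polynomial-time Turing reductions, distribution-based bisimilarity of MDPs is as hard as searching for a witness of $O(\log^2N)$ bits, and no harder. It becomes polynomial when every state has logarithmically many moves, or when one of the two MDPs has polynomially many pure local strategies. The proofs rest on inclusion–exclusion for support functions and on a branching rule for cones.

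Two questions remain open. Our algorithm may need a new short witness for each column of $B$. Is non-bisimilarity nevertheless in $\beta_2\mathsf P$, and hence complete under many-one reductions? And does the time bound of Theorem 5.3 still hold if $m$ limits the number of moves in only one of the two MDPs?
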